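\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ER}{\exists\mathbb{R}}

\begin{document}
\title{Testing and Prediction for the Subjective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what finitely many choices can reveal about the belief of a subjective expected utility (SEU) maximizer, and how hard it is to find out. We consider risk-averse choice between two bets, risk-averse investment in one risky asset, and choice from linear budgets without risk aversion. In each setting, the beliefs consistent with the data can form any semialgebraic set bounded away from the boundary of the simplex. Testing SEU is NP-complete with two states (three for investment), and is as hard as solving arbitrary polynomial inequalities when the number of states is free. The two-state problem stays NP-complete when the entire preference over a finite set of prizes is observed. On budgets, it is hard even to tell a perfect fit from an Afriat efficiency of \(0.9\). For risk-averse choice from finite menus, we also give an exact dynamic characterization and a polynomial-time approximate test.
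\end{abstract}

\newpage

\section{Introduction}

An analyst has watched a decision-maker (DM) choose among actions whose monetary payoffs depend on an unknown state. He takes her to maximize subjective expected utility (SEU), but knows neither her belief nor her utility function. What can he say about her next choice?

Whitmeyer (2025) gives the answer for one observed choice between two actions in a monotone environment. A risk-averse DM's choice of the safer action carries over to an ordinally equivalent menu exactly when three inequalities hold for pairs of states. One would like the counterpart of this result for any finite record of choices. A choice is ruled out precisely when adding it to the record makes the record inconsistent with SEU. So this is the basic question of revealed preference under uncertainty: what does Savage's theory imply for finite data?

A clean answer is known in one case. Echenique and Saito (2015) assume that menus are linear budgets, that markets are complete, and that the DM is risk averse. Her first-order conditions are then linear in logarithms. The beliefs that fit the data form a convex set in log-odds, and a combinatorial axiom says whether that set is empty.

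We show that this structure disappears entirely if any one of the three assumptions is dropped. We replace budgets by pairs of simple bets, or complete markets by one safe and one risky asset, or concave utility by increasing utility. In each case, Theorem \ref{universal} shows that the beliefs consistent with the data can form any set described by polynomial inequalities and bounded away from the boundary of the simplex.

Our main result, Theorem \ref{hard}, settles the complexity of testing SEU. The test is NP-complete with only two states (three for the investor), even though a belief over two states is a single number and the test is a linear program once that number is known. When the number of states is free, the test is hard for the existential theory of the reals. Prediction is equally hard (Corollary \ref{predict}). Nor is missing data to blame. By Theorem \ref{complete}, the two-state problem remains NP-complete when the analyst knows how the DM ranks \emph{every} action with payoffs in a given finite set. Thus, unless \(\mathrm{NP}=\mathrm{coNP}\), Savage's theory has no finite-data axiomatization whose violations have short, checkable witnesses.

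In \S\ref{beyond} we extend the hardness to the leading non-expected-utility models. We finish in \S\ref{positive} with two positive results for risk-averse choice from finite menus.

\subsection{Related Papers}

The closest antecedent is Richter and Shapiro (1978), who show that finitely many comparisons can place polynomial restrictions on a subjective probability. The idea of making utility differences do arithmetic goes back to them. Theorem \ref{universal} carries their phenomenon to risk-averse DMs and to market data, in a form reminiscent of Mn\"ev's (1988) universality theorem. Shapiro (1979) gives necessary and sufficient conditions for SEU on finite data; they ask the DM to make new choices among decisions involving repeated states. When the belief is known, linear duality suffices (Fishburn, 1975), as it does for additive representations (Scott, 1964). Pease and Whitmeyer (2024), like Whitmeyer (2025), study prediction from one observation.

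On budgets, Polisson, Quah, and Renou (2020) reduce tests without risk aversion to a finite grid, and we use their reduction. Their test is linear for a given belief and bilinear otherwise. Dembo, Kariv, Polisson, and Quah (2026) apply it to compute efficiency indices for SEU with three states. Echenique (2020) surveys this literature.

Other revealed preference tests are known to be NP-hard, such as that of weak separability (Cherchye, Demuynck, De Rock, and Hjertstrand, 2015). Egozcue (2026) proves that testing probabilistic sophistication on pairwise data is NP-complete when the number of states grows, and polynomial when it is fixed. For SEU, we find, fixing the number of states does not help. Our two-state reduction adapts an inequality that Matsui (1996) used for multiplicative programming.

\section{The Environment}

The set of states is \(\Theta=\{1,\dots,n\}\), with \(n\ge2\). We write \(\Delta\) for the set of beliefs and \(\Delta^\circ\) for those with full support. An action is a vector \(a\in\R^n\) of monetary payoffs, which the DM values at \(\E_\mu u(a)=\sum_\theta\mu_\theta u(a_\theta)\). Let \(\U\) be the class of strictly increasing, concave \(u\colon\R\to\R\).

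A \emph{Record} \(D\) is a finite list of menus, each with a chosen action. All numbers in it are rational and written in binary. We study three settings.
\begin{enumerate}
\item \textbf{Bets.} Each menu is a pair \(\{a,b\}\). For some \(s<n\) and \(x<x'\le y'<y\), action \(a\) pays \(x'\) if \(\theta\le s\) and \(y'\) otherwise, while \(b\) pays \(x\) if \(\theta\le s\) and \(y\) otherwise. The admissible utilities are those in \(\U\).
\item \textbf{Investment.} Here \(n\ge3\). Each menu is \(\{w\mathbf 1+\rho R\colon\rho\in\R\}\), for a wealth \(w\) and a vector of excess returns \(R\). The admissible utilities are those in \(\U\).
\item \textbf{Budgets.} Each menu is \(\{y\in\R^n_+\colon q\cdot y\le q\cdot x\}\), where \(q\gg0\) and \(x\) is the chosen action. Every continuous, strictly increasing \(u\colon\R_+\to\R\) is admissible.
\end{enumerate}
A menu of bets is a monotone decision problem in the sense of Whitmeyer (2025), with \(a\) the lower action.

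\begin{definition}
A belief \(\mu\) and an admissible \(u\) \emph{Explain} \(D\) if every chosen action maximizes \(\E_\mu u\) on its menu. The \emph{Revealed Set} \(B(D)\) consists of the beliefs that explain \(D\) together with some admissible \(u\). The record is \emph{Rationalizable} if \(B(D)\neq\emptyset\).
\end{definition}

\begin{definition}
Following Afriat (1973), the \emph{Efficiency} of a record of budgets is the supremum of the \(e\in[0,1]\) for which some belief and admissible utility make each chosen action at least as good as every action that costs at most \(e\) times as much.
\end{definition}

A set is \emph{Semialgebraic} if it is a finite union of sets, each defined by finitely many weak and strict polynomial inequalities with integer coefficients. The class \(\ER\) consists of the problems that reduce in polynomial time to deciding whether a system of such inequalities has a real solution. It contains NP and is widely believed to be larger. The complements of its problems form the class \(\forall\R\).

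\section{The Analysis}

\subsection{What Choices Reveal}

Start with two states and the prizes \(0,\dots,4\). Suppose the DM is indifferent within each of four pairs of bets:
\[(1,1)\sim(0,2),\qquad(2,2)\sim(1,3),\qquad(3,3)\sim(2,4),\qquad(1,2)\sim(0,4).\]
Write \(r=\mu_2/\mu_1\) and \(d_i=u(i)-u(i-1)\). The first three indifferences say that \(d_i=rd_{i+1}\), and the fourth that \(d_1=r(d_3+d_4)\). Hence \(r^2=r+1\), and her odds are the golden ratio. A comparison across states multiplies a utility increment by the odds, and a payoff difference that spans two increments adds them. These two operations generate everything.

\begin{theorem}\label{universal}
Let \(S\subseteq\Delta^\circ\). There is a record of budgets with \(B(D)=S\) if and only if \(S\) is semialgebraic. If the closure of \(S\) lies in \(\Delta^\circ\), the same is true for bets and for investment.
\end{theorem}

The proof is in Appendix \ref{universalproof}. With two states, for instance, the revealed set can have any number of intervals and isolated points. With three, it can be a circle.

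The obstacle is that the settings impose many constraints we do not want. Concavity links every utility increment to every other, and a budget compares the chosen action with a continuum of alternatives. We neutralize both by spacing the prizes geometrically. Concavity then holds for all increments in a wide range. On a budget, prizes above the intended ones are unaffordable, and prizes below them can be made very unattractive.

\subsection{Testing}

\begin{theorem}\label{hard}
Consider the problem of deciding whether a record is rationalizable.
\begin{enumerate}
\item For bets and budgets it is NP-complete for every fixed \(n\ge2\). For investment it is NP-complete for every fixed \(n\ge3\).
\item When \(n\) is part of the input, it is \(\ER\)-complete for bets and investment, and \(\ER\)-hard for budgets.
\item For budgets, both hardness results hold even if the record is promised either to be rationalizable or to have efficiency at most \(9/10\).
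\end{enumerate}
\end{theorem}

Appendix \ref{hardproof} contains the proof. For the second part, each state supplies one variable of a polynomial system. That is impossible in the first part, where there may be only one variable. Instead, we store a truth assignment in the base-four digits of the DM's odds. Her choices force certain utility differences to lie near those digits, and further choices check each clause of a formula.

The usual axioms of revealed preference have short refutations. A failure of utility maximization is shown by a cycle, and a failure of additivity by a list of comparisons, with multiplicities, that cancel. A family of such axioms that characterized SEU would put its test in coNP. By the first part of the theorem, none exists unless \(\mathrm{NP}=\mathrm{coNP}\).

By the third part, no polynomial-time search over beliefs can always find the efficiency index to within less than \(0.05\), unless \(\mathrm{P}=\mathrm{NP}\). These are worst-case statements. Our records use prizes of very different sizes, and a given experimental data set may well be easy.

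\subsection{Prediction}

Return to the analyst, who has a rationalizable record of bets and a new pair of bets \(\{a,b\}\).

\begin{corollary}\label{predict}
Deciding whether every \((\mu,u)\) that explains the record makes the lower action \(a\) uniquely optimal is coNP-complete for every fixed \(n\ge2\), and \(\forall\R\)-complete when \(n\) is part of the input.
\end{corollary}

So the simple inequalities that govern prediction from one binary choice have no tractable counterpart for many, unless \(\mathrm{P}=\mathrm{NP}\).

\subsection{Complete Rankings}

Axiomatic decision theory starts from a complete preference rather than a few observations. One might hope that the extra comparisons restore some structure. They do not.

\begin{theorem}\label{complete}
Let \(n=2\). Given a finite set \(X\) of rational prizes and a complete, transitive ranking of \(X^2\), it is NP-complete to decide whether some \(\mu\in\Delta\) and \(u\in\U\) represent the ranking. The same holds if \(u\) need only be strictly increasing.
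\end{theorem}

The proof is in Appendix \ref{completeproof}. The new difficulty is that we must write down the DM's entire ranking without knowing the truth assignment that her belief and utility encode. We hide the assignment in a small perturbation of a known utility function, arranged so that every comparison the perturbation decides has a sign known in advance.

\section{Beyond Expected Utility}\label{beyond}

Our bets have two outcomes and always pay weakly more in high states. Many theories agree on such actions. Call a preference \emph{Biseparable on Bets} if there are a strictly increasing \(u\) and weights \(\nu_s\in[0,1]\) such that the action paying \(x\) when \(\theta\le s\) and \(y\ge x\) otherwise is valued at \((1-\nu_s)u(x)+\nu_su(y)\). Rank-dependent, Choquet, maxmin and \(\alpha\)-maxmin expected utility all qualify (Ghirardato and Marinacci, 2001).

\begin{corollary}
Take any class of preferences that are biseparable on bets and that includes all risk-averse SEU preferences. Deciding whether a member of the class explains a record of bets is NP-hard with two states, and \(\ER\)-hard when \(n\) is part of the input.
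\end{corollary}
\begin{proof}
Use the records from the proof of Theorem \ref{hard}. A yes-instance is explained by a risk-averse SEU preference. Conversely, the proof of Lemma \ref{records}(a) for bets applies verbatim with \(\nu_s\) in place of \(\mu(\theta>s)\). So no member of the class explains a no-instance.
\end{proof}

\section{Further Results and Discussion}\label{positive}

In this section the DM is risk averse and the menus are arbitrary finite sets. We list a record as pairs \((a^k,b^k)\), where \(a^k\) was chosen when \(b^k\) was available.

\subsection{An Exact Axiom}

Although short refutations are too much to ask for, there are long ones. Imagine that the decisions recur. At each date a bookmaker, who has seen the past states, picks a lottery over the pairs and takes the action that the DM rejected. Let \(X\) be the set of payoffs in the record. For \(c\in X\) and a tolerance \(\delta>0\), let \(u_c(x)=\min\{x,c\}+\delta x\).

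\begin{definition}
A \emph{\(\delta\)-Book} is a horizon \(T\) and a rule that selects, at each date \(t\le T\), a probability vector \(\lambda^t\) as a function of \(\theta_1,\dots,\theta_{t-1}\), such that for every sequence of states and every \(c\in X\),
\[\sum_{t=1}^T\sum_k\lambda^t_k\left[u_c(b^k_{\theta_t})-u_c(a^k_{\theta_t})\right]>0.\]
\end{definition}

Up to the tolerance, this says that the bookmaker's pooled payoffs second-order stochastically dominate the DM's, whatever states occur.

\begin{proposition}\label{book}
A record is not rationalizable if and only if there is a \(\delta\)-book for every \(\delta>0\).
\end{proposition}

The proof, in Appendix \ref{bookproof}, applies Blackwell's (1956) approachability argument. Like Shapiro's (1979) conditions, this one repeats the states. Unlike his, it asks for no new choices.

\subsection{Ending on a Positive Note}

Normalize payoffs to lie in \([0,1]\). Let the \emph{Fee} \(\phi(D)\) be the infimum of the \(e\ge0\) for which some \(\mu\in\Delta\) and \(u\in\U\) satisfy \(\E_\mu u(a^k)\ge\E_\mu u(b^k-e)\) for all \(k\). It is the switching cost needed to excuse the DM's choices.

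\begin{theorem}\label{approx}
For every fixed \(\varepsilon>0\), the fee can be computed to within \(\varepsilon\) in polynomial time, even when the number of states is part of the input.
\end{theorem}

The proof is in Appendix \ref{approxproof}. Under risk aversion, a small monetary fee compensates for a small proportional error in marginal utility, so polynomially many utility functions suffice. The contrast with the third part of Theorem \ref{hard} is sharp. With finite menus and concave utility, only precise answers are hard to obtain. With budgets and no concavity, rough ones are too.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Afriat, S. N. (1973). On a system of inequalities in demand analysis: An extension of the classical method. \emph{International Economic Review} 14.

Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6.

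Cherchye, L., T. Demuynck, B. De Rock, and P. Hjertstrand (2015). Revealed preference tests for weak separability: An integer programming approach. \emph{Journal of Econometrics} 186.

Dembo, A., S. Kariv, M. Polisson, and J. K.-H. Quah (2026). Ever since Ellsberg. arXiv:2607.09355.

Echenique, F. (2020). New developments in revealed preference theory: Decisions under risk, uncertainty, and intertemporal choice. \emph{Annual Review of Economics} 12.

Echenique, F., and K. Saito (2015). Savage in the market. \emph{Econometrica} 83.

Egozcue, M. (2026). Revealed preference and probabilistic sophistication on general state spaces: A cumulative dominance approach. arXiv:2612.26473.

Fishburn, P. C. (1975). Separation theorems and expected utilities. \emph{Journal of Economic Theory} 11.

Ghirardato, P., and M. Marinacci (2001). Risk, ambiguity, and the separation of utility and beliefs. \emph{Mathematics of Operations Research} 26.

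Matou\v{s}ek, J. (2014). Intersection graphs of segments and \(\ER\). arXiv:1406.2636.

Matsui, T. (1996). NP-hardness of linear multiplicative programming and related problems. \emph{Journal of Global Optimization} 9.

Mn\"ev, N. E. (1988). The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. \emph{Lecture Notes in Mathematics} 1346.

Pease, M., and M. Whitmeyer (2024). How to make an action attractive. arXiv:2408.09294.

Polisson, M., J. K.-H. Quah, and L. Renou (2020). Revealed preferences over risk and uncertainty. \emph{American Economic Review} 110.

Renegar, J. (1992). On the computational complexity and geometry of the first-order theory of the reals, Parts I--III. \emph{Journal of Symbolic Computation} 13.

Richter, M. K., and L. Shapiro (1978). Revelations of a gambler. \emph{Journal of Mathematical Economics} 5.

Schaefer, M., and D. \v{S}tefankovi\v{c} (2017). Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory of Computing Systems} 60.

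Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1.

Shapiro, L. (1979). Conditions for expected utility maximization: The finite case. \emph{Annals of Statistics} 7.

Whitmeyer, M. (2025). Comparative statics for the subjective. arXiv:2501.12926.

\endgroup

\appendix
\section{Omitted Proofs}

Besides the NP-completeness of 3-SAT, we use three standard facts.
\begin{itemize}
\item[(F1)] Projections of semialgebraic sets are semialgebraic (Tarski--Seidenberg).
\item[(F2)] Fix the number of variables. Solvability of a system of integer polynomial equations and weak and strict inequalities can be decided in time polynomial in the number of polynomials, their degrees and the lengths of their coefficients. A solvable system has a solution of norm at most \(2^\Lambda\), with \(\Lambda\) polynomial in the same quantities (Renegar, 1992).
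\item[(F3)] It is \(\ER\)-complete to decide whether integer polynomials \(f_1,\dots,f_\ell\), listed monomial by monomial with exponents in unary, are all strictly positive at some real point (Schaefer and \v{S}tefankovi\v{c}, 2017; see also Matou\v{s}ek, 2014).
\end{itemize}

\subsection{Programs and Ladders}

Let \(r=(r_1,\dots,r_{n-1})\gg0\). A \emph{Program} has real unknowns \(z_0,z_1,\dots\) and a finite list of steps. Each step forms \(f+g\), \(f-g\) or \(r_sf\) from unknowns or earlier results. Some of these expressions are declared outputs. Outputs are linear in \(z\), and their coefficients can be any integer polynomials in \(r\). By repeated doubling, multiplying by an integer takes a number of steps proportional to its length.

We call \(r\) \emph{feasible} if some \(z\) with \(z_0>0\) makes all outputs nonnegative, and \emph{strictly feasible} if some such \(z\) makes them all positive.

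A \emph{Ladder} has unknowns \(d_1,\dots,d_N\), called rungs. They are grouped into consecutive blocks: first singles, then pairs. Writing \(d(J)=\sum_{j\in J}d_j\), each constraint has one of the two types
\[d_i\ge r_s\,d(J)\qquad\text{or}\qquad d_i\le r_s\,d(J),\]
where \(i\) is a single and \(J\) is a nonempty subset of a later block. We also require the following.
\begin{itemize}
\item[(L1)] The constraints involving a given pair have \(s=1\), and in exactly one of them \(J\) is the whole pair.
\item[(L2)] Rung \(N\) appears in no constraint of type \(\le\).
\item[(L3)] For every \(s\), both types occur with \(J\) a single.
\end{itemize}

\begin{lemma}\label{ladder}
From a program one can construct in polynomial time a ladder and a polynomially bounded integer \(T\ge2\) with the following properties.
\begin{enumerate}
\item[(a)] The ladder has a positive solution at \(r\) if and only if \(r\) is feasible.
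\item[(b)] If \(r\in[1/M,M]^{n-1}\) is feasible and \(M\ge2\), the solution can be chosen with \(d_i\le M^T\) for all \(i\) and \(d_i\ge M^{-T}\) for all \(i<N\).
\item[(c)] If \(r\) is strictly feasible, the solution can also be chosen to satisfy every constraint strictly.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the step \(r_sz_0\) for every \(s\); this will give (L3). To remove subtraction, write \(z_j=z_j^+-z_j^-\) and split each result as \(f=f^+-f^-\), using
\[(f+g)^\pm=f^\pm+g^\pm,\qquad(f-g)^\pm=f^\pm+g^\mp,\qquad(r_sf)^\pm=r_sf^\pm.\]
We obtain a list of nodes: the inputs \(z_j^\pm\), followed by sums and \(r_s\)-multiples of earlier nodes. Let \(T\) be the number of nodes plus two.

Give each computed node \(f\) two singles, \(\underline f\) and \(\overline f\). Give each input one single, which both symbols denote. Put later nodes on earlier rungs. For the computed nodes, impose
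\[\underline{f+g}\le\underline f+\underline g,\qquad\overline{f+g}\ge\overline f+\overline g,\qquad\underline{r_sf}\le r_s\underline f,\qquad\overline{r_sf}\ge r_s\overline f.\]
Also impose \(\underline{f^+}\ge\overline{f^-}\) for each output \(f\), and \(z_0^+>z_0^-\).

The inequalities for products are ladder constraints already. We express the others with fresh positive rungs.
\begin{itemize}
\item For \(p\ge p'+p''\), use a fresh pair \((h',h'')\) with \(p\ge r_1(h'+h'')\), \(p'\le r_1h'\) and \(p''\le r_1h''\). For \(p\le p'+p''\), reverse all three.
\item For \(p\ge p'\), use a fresh single \(h\), placed before the singles of all nodes, with \(h\le r_1p\) and \(h\ge r_1p'\).
\item For \(z_0^+>z_0^-\), use the last pair, with \(z_0^+\ge r_1(d_{N-1}+d_N)\) and \(z_0^-\le r_1d_{N-1}\).
\end{itemize}
This is a ladder. In any positive solution, induction shows that the value of each node \(f\), computed from the inputs, lies in \([\underline f,\overline f]\). Hence \(z=z^+-z^-\) shows that \(r\) is feasible.

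Conversely, let \(z\) show that \(r\) is feasible. Scale it so that \(|z_j|\le1\), and choose \(z_j^\pm\in[1,2]\). Set both singles of each node equal to its value. Give the fresh rungs the values \(p'/r_1\) and \(p''/r_1\); \(r_1p\); and \(z_0^-/r_1\) and \(z_0/r_1\), respectively. This solves the ladder and proves (a). Under the hypothesis of (b), node values lie in \([M^{2-T},M^{T-2}]\), so the bounds hold with a factor \(M\) to spare.

For (c), multiply the lower and upper singles of the \(t\)-th computed node by \((1-\eta)^t\) and \((1+\eta)^t\). For small \(\eta>0\), all the imposed inequalities become strict. A slight change in the fresh rungs then makes all the ladder constraints strict.
\end{proof}

\subsection{From Ladders to Records}

The next lemma is due to Polisson, Quah, and Renou (2020). We include a proof because we allow null states.

\begin{lemma}\label{grid}
Let \(D\) be a record of budgets, and let the finite set \(X\subset\R_+\) contain \(0\) and all chosen payoffs. Then \(\mu\in B(D)\) if and only if there is a strictly increasing \(\bar u\colon X\to\R\) such that, for every observation \((q,x)\) and every affordable \(y\in X^n\), we have \(\E_\mu\bar u(y)\le\E_\mu\bar u(x)\), strictly if \(q\cdot y<q\cdot x\).
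\end{lemma}

\begin{proof}
Necessity holds because leftover money can be spent in a non-null state. For sufficiency, take a small \(\eta>0\). Extend \(\bar u\) to a continuous \(u\) that has slope \(\eta\) except on the intervals \([c-\eta,c]\), \(c\in X\setminus\{0\}\). On these it is linear, with slope of order \(1/\eta\).

Given an affordable \(y\), form \(\hat y\in X^n\) by rounding up the coordinates in those intervals and rounding down the rest. Since \(X^n\) is finite, \(\hat y\) is affordable when \(\eta\) is small. Also \(\E_\mu u(y)\le\E_\mu\bar u(\hat y)+O(\eta)\), so we are done if \(\hat y\) is strictly worse than \(x\).

Otherwise \(\hat y\) ties with \(x\). It then exhausts the budget, and it pays zero in null states, since there would otherwise be a cheaper tie. Thus \(\sum_\theta(y_\theta-\hat y_\theta)^+\) is at most a constant times \(\sum_\theta(\hat y_\theta-y_\theta)^+\), and the latter sum involves only non-null states. The gains have slope \(\eta\) and the losses have slope of order \(1/\eta\), so \(\E_\mu u(y)\le\E_\mu u(\hat y)\). None of the constants depends on \(y\).
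\end{proof}

Define the odds of a belief by \(r_s(\mu)=\mu(\theta>s)/\mu(\theta\le s)\) for bets, and by \(r_s(\mu)=\mu_{s+1}/\mu_1\) for investment and budgets. In either case the odds determine the belief.

\begin{lemma}\label{records}
Given a program and an integer \(M\ge2\), one can construct in polynomial time, in each setting, a record \(D\) with the following properties.
\begin{enumerate}
\item[(a)] If \(\mu\in B(D)\), then \(r(\mu)\) is well defined, positive and feasible.
\item[(b)] If \(r(\mu)\in[1/M,M]^{n-1}\) is feasible, then \(\mu\in B(D)\). For budgets this holds for every feasible \(r(\mu)\gg0\).
\end{enumerate}
For budgets, one can also construct a record \(D'\) that is rationalizable if some \(r\) is strictly feasible, and has efficiency at most \(9/10\) if no \(r\) is feasible.
\end{lemma}

\begin{proof}
We make one observation for each constraint \((i,J,s)\) of the ladder in Lemma \ref{ladder}.

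\medskip\noindent\textbf{Bets.} Let \(L=M^{2T}\), and identify \(d_j\) with \(u(L^j)-u(L^{j-1})\). On \(\{\theta\le s\}\) and its complement, let \(a\) pay \(L^i\) and \(L^{\min J-1}\), and let \(b\) pay \(L^{i-1}\) and \(L^{\max J}\). This is a pair of bets, and
\[\E_\mu u(a)-\E_\mu u(b)=\mu(\theta\le s)\,d_i-\mu(\theta>s)\,d(J).\]
Let \(a\) be chosen for type \(\ge\), and \(b\) for type \(\le\).

If \((\mu,u)\) explains the record, (L3) forces \(0<\mu(\theta\le s)<1\) for all \(s\), and \(d\) solves the ladder. This gives (a). For (b), take the solution in Lemma \ref{ladder}(b) and let \(u\) be piecewise linear with these increments. Each slope is \(d_{j+1}/(Ld_j)\le1\) times the preceding one, so \(u\) extends to a member of \(\U\).

\medskip\noindent\textbf{Investment.} Let \(K=4M^{T+2}\) and \(L=K^2\). Assign each \(j\in J\) a state \(\theta_j\): state \(3\) if \(j\) is the second member of a pair, and state \(s+1\) otherwise. The chosen action \(x\) has
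\[x_1=2L^i,\quad x_{\theta_j}=L^j\quad\text{for type }\ge,\qquad\qquad x_1=L^i,\quad x_{\theta_j}=2L^j\quad\text{for type }\le.\]
In all other states it pays the wealth \(w\in(x_1,\min_jx_{\theta_j})\). The return is \(R=x-w\mathbf 1\), so the chosen position is \(\rho=1\). Put
\[\alpha=(w-x_1)/L^i\qquad\text{and}\qquad\beta_j=(x_{\theta_j}-w)/L^j.\]

A rational choice of \(w\) gives \(\beta_{\min J}/\alpha\) any positive rational value. When \(J=\{j,j+1\}\) is a whole pair, make \(\beta_j=\alpha\) and define \(\gamma_{j+1}=\beta_{j+1}/\alpha\). By (L1) this happens once for each pair. Since \(\alpha=\beta_j<2\), we have \(w<4L^i\le L^j/2\). So \(\beta_j,\beta_{j+1}\in[1/2,2]\) and \(\gamma_{j+1}\in[1/4,4]\). Set \(\gamma_j=1\) for every rung that is not the second member of a pair. When \(J=\{j\}\), make \(\beta_j/\alpha=\gamma_j\). Now \(\beta_j=\alpha\gamma_j\) in every observation.

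Suppose \((\mu,u)\) explains the record, and let \(g_j=u(2L^j)-u(L^j)\). Raise \(\rho\) slightly for type \(\ge\), and lower it slightly for type \(\le\). Each affected payoff moves from an endpoint into its interval \([L^j,2L^j]\), on which \(u\) lies above its chord. Since the deviation is unprofitable,
\begin{equation}\label{foc}\tag{A1}
\mu_1g_i\ \ge\ \sum_{j\in J}\mu_{\theta_j}\gamma_jg_j\quad\text{for type }\ge,\text{ and the reverse for type }\le.
\end{equation}
By (L3), \(\mu_1>0\) if and only if \(\mu_{s+1}>0\), so \(\mu\in\Delta^\circ\). Put \(d_j=\gamma_j(\mu_3/\mu_2)g_j\) for second members of pairs, and \(d_j=g_j\) otherwise. Then \eqref{foc} is the ladder constraint, which proves (a).

For (b), take the solution in Lemma \ref{ladder}(b) and recover \(g\) from the same formulas. Then \(0<g_j\le K\) for all \(j\), and \(g_j\ge1/K\) for \(j<N\). Let \(u\) have slope \(g_j/L^j\) on \([L^j,2L^j]\) and slope \(K/L^j=1/(KL^{j-1})\) on \([2L^{j-1},L^j]\), for \(j=1,\dots,N\). Extend it linearly at both ends. The slopes decrease, so \(u\in\U\).

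The small deviation considered above is unprofitable by \eqref{foc}. For the opposite deviation, put \(\Gamma=\sum_{j\in J}\mu_{\theta_j}\gamma_j\), so that \(\Gamma/\mu_1\in[1/(4M),5M]\). Its marginal gain is \(\alpha(\mu_1/K-K\Gamma)\) for type \(\ge\). By (L2), it is \(\alpha(\Gamma/K-K\mu_1)\) for type \(\le\). Both are negative. Expected utility is concave in \(\rho\), so \(\rho=1\) is optimal.

\medskip\noindent\textbf{Budgets.} Give the \(c\)-th block the prizes \(30^c\) and \(2\cdot30^c\), and also \(3\cdot30^c\) if it is a pair. Identify its rungs with the utility increments between these prizes. Let \(X\) consist of all the prizes and \(0\).

Suppose \(i\) is block \(c\), and \(J\) runs from \(\zeta_030^{c'}\) to \(\zeta_130^{c'}\) in block \(c'\). Write \((\xi,\zeta)\) for the action paying \(\xi30^c\) in state \(1\), \(\zeta30^{c'}\) in state \(s+1\), and zero elsewhere. For \(a=(2,\zeta_0)\) and \(b=(1,\zeta_1)\),
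\[\E_\mu u(a)-\E_\mu u(b)=\mu_1d_i-\mu_{s+1}d(J).\]
Let \(\kappa=0\) for \(D\) and \(\kappa=3/4\) for \(D'\). For type \(\ge\), let \(a\) be chosen and put \(\pi=\zeta_1-\zeta_0+\kappa\). For type \(\le\), let \(b\) be chosen and put \(\pi=\zeta_1-\zeta_0-\kappa\). The prices are \(\pi/30^c\) in state \(1\), \(1/30^{c'}\) in state \(s+1\), and \(1\) elsewhere. Then \(\pi\ge1/4\), expenditure is at most \(13/2\), and the unchosen one of \(a\) and \(b\) costs \(\kappa\) less than the chosen one.

The unchosen action is therefore affordable. In \(D'\) it costs at most \(23/26<9/10\) of expenditure. So an explanation of \(D\), or efficiency above \(9/10\) for \(D'\), yields a positive solution of the ladder, with \(\mu\in\Delta^\circ\) by (L3). This proves (a) and the second claim about \(D'\).

Conversely, take a positive solution at \(r(\mu)\), and a strict one for \(D'\). Define \(\bar u\) on \(X\) by these increments within blocks and by a jump \(G\) just before each block, where \(G\min_\theta\mu_\theta>\sum_jd_j\).

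Consider an affordable \(y\in X^n\). The bounds on \(\pi\) and expenditure give \(y=(\xi,\zeta)\) with \(\xi,\zeta<30\), so neither payoff lies above its block. If either lies below its block, \(y\) is strictly worse than the chosen action, by the choice of \(G\). If both lie in their blocks, then \(y\le a\) or \(y\le b\), because \((2,\zeta_0+1)\) and \((1,\zeta_1+1)\) are unaffordable. The ladder constraint then shows that \(y\) is no better than the chosen action, and strictly worse if it is cheaper. Lemma \ref{grid} completes the proof.
\end{proof}

\subsection{Theorem \ref{universal} Proof}\label{universalproof}

\begin{proof}
\((\Rightarrow)\) In each setting, \(\mu\in B(D)\) if and only if some \(v\gg0\) solves a finite system of homogeneous linear inequalities, weak or strict, whose coefficients are rational affine functions of \(\mu\). For bets, \(v\) lists the increments of \(u\) between consecutive prizes, and the system expresses concavity and the choices. For budgets, \(v\) lists the increments of \(\bar u\) in Lemma \ref{grid}. For investment, \(v\) lists a supergradient of \(u\) at the chosen payoff for every observation and state. The system says that \(\sum_\theta\mu_\theta v_\theta R_\theta=0\) in each observation, and that a strictly larger payoff never has a larger supergradient. Now apply (F1).

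\medskip\noindent\((\Leftarrow)\) By (F1), we can write
\[r(S)=\bigcup_j\left\{r\colon f_{jk}(r)\ge0\text{ for all }k,\ \ g_{jl}(r)>0\text{ for all }l\right\}.\]
Take the program with unknowns \(z_0,y_j,t_{jl}\) and outputs
\[y_j,\qquad t_{jl},\qquad\sum_jy_j-z_0,\qquad f_{jk}(r)\,y_j,\qquad g_{jl}(r)\,t_{jl}-y_j.\]
If \(r\) is feasible, then some \(y_j\) is positive, and \(r\) lies in the \(j\)-th set. If \(r\) lies in the \(j\)-th set, take \(z_0=y_j=1\), \(t_{jl}=1/g_{jl}(r)\), and all other unknowns zero. So the feasible set is \(r(S)\).

When the closure of \(S\) lies in \(\Delta^\circ\), choose \(M\) with \(r(S)\subseteq[1/M,M]^{n-1}\). Lemma \ref{records} gives \(B(D)=S\), and for budgets it needs no such bound.
\end{proof}

\subsection{Theorem \ref{hard} and Corollary \ref{predict} Proofs}\label{hardproof}

\begin{proof}
\textbf{Upper bounds.} The systems in Appendix \ref{universalproof} have polynomial size for bets and investment, so those problems are in \(\ER\). For fixed \(n\) they have polynomial size for budgets too.

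Fix \(n\). By homogeneity, replace each ``\(>0\)'' with ``\(\ge1\).'' For \(\mu\in B(D)\), the solutions \(v\) form a nonempty polyhedron in the positive orthant, which has a vertex. Guess a square subsystem that defines it. By Cramer's rule, the statement that this subsystem is nonsingular and its solution satisfies all the constraints is a polynomial system in \(\mu\). Its degrees and coefficient lengths are polynomially bounded, and it can be computed by interpolation. By (F2), we can decide in polynomial time whether some \(\mu\in\Delta\) satisfies it. So the problem is in NP.

\medskip
For the lower bounds, we map each instance of a hard problem to a program. For a no-instance, no \(r\) will be feasible. For a yes-instance, some \(r\) with \(2n\ge r_1>\dots>r_{n-1}\ge1/(2n)\) will be strictly feasible. Such an \(r\) is the odds vector of a belief in every setting. Lemma \ref{records} with \(M=2n\) then gives all the hardness claims, including the third part.

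\medskip\noindent\textbf{A fixed number of states.} Take a 3-SAT formula in \(m\) variables. Let \(\omega_i=4^{m-i}\) and \(t=4^m(r_1-1)\). The unknowns are \(z_0\), \(x_i\) and \(y_{ij}\) for \(i<j\). We display the outputs with \(z_0\) normalized to \(1\); constant terms are multiples of \(z_0\). They are
\[x_i,\qquad1-x_i,\qquad y_{ij},\qquad y_{ij}-x_i-x_j+1,\qquad1-20Q,\]
where
\[Q=\sum_i\omega_i^2x_i+2\sum_{i<j}\omega_i\omega_jy_{ij}-2t\sum_i\omega_ix_i+t^2.\]
For each clause we add the output \(4(\ell_1+\ell_2+\ell_3)-3\), where each literal \(\ell\) is \(x_i\) or \(1-x_i\). This program has polynomial length.

Suppose the outputs are nonnegative, and put \(\sigma_i=x_i(1-x_i)\). For \(i<j\), the number \(y_{ij}-x_ix_j\) is at least \(-x_ix_j\) and at least \(-(1-x_i)(1-x_j)\). Averaging these bounds with weights \(1-x_i\) and \(x_i\) shows that it is at least \(-\sigma_i\). Since \(\sum_{j>i}\omega_j<\omega_i/3\),
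\[Q=(t-\omega\cdot x)^2+\sum_i\omega_i^2\sigma_i+2\sum_{i<j}\omega_i\omega_j(y_{ij}-x_ix_j)\ \ge\ \frac13\sum_i\omega_i^2\sigma_i.\]
Hence \(\sigma_i\le3/20<3/16\), so no \(x_i\) lies in \([1/4,3/4]\). Each clause has a literal that is at least \(1/4\), and therefore above \(3/4\). Rounding \(x\) satisfies the formula.

Conversely, let \(x^*\in\{0,1\}^m\) satisfy the formula. Take
\begin{equation}\label{digits}\tag{A2}
r_1=1+4^{-m}\,\omega\cdot x^*\in[1,4/3]
\end{equation}
and \(r_s=r_1/s\). Put \(x_i=(1-\eta)x_i^*+\eta/2\) and \(y_{ij}=x_ix_j\). As \(\eta\downarrow0\) we have \(Q\to0\), so all outputs are positive for small \(\eta>0\).

\medskip\noindent\textbf{Many states.} Take an instance \(f_1,\dots,f_\ell\) of (F3) in the variables \(x_1,\dots,x_p\). Let \(F_0=x_0\), and let \(F_j=x_0^{\deg f_j}f_j(x/x_0)\). The instance is solvable if and only if all the \(F_j\) are positive at some point. By homogeneity, that point can be taken in \((-1,1)^{p+1}\).

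Let \(n=p+2\) and substitute \(x_{s-1}=r_s-2(n-s)\). Take the program with outputs \(z_1\) and \(F_jz_1-z_0\) for \(j=0,\dots,\ell\). Multiplying \(z_1\) by one factor at a time computes them in polynomially many steps. If \(r\) is feasible, all the \(F_j\) are positive. If they are all positive, \(r\) is strictly feasible: take \(z_1=1\) and \(z_0\) small. A point of the cube gives \(2n>r_1>\dots>r_{n-1}>1\), as required.

\medskip\noindent\textbf{The corollary.} The prediction fails exactly when the record stays rationalizable after adding a choice of \(b\). This gives the upper bounds.

For hardness, take either record of bets constructed above. Delete the observation for \(z_0^-\le r_1d_{N-1}\), in which \(b\) was chosen, and use its menu as the new menu. The prediction holds if and only if the original record is not rationalizable. The shortened record is always rationalizable. Indeed, take the uniform belief and set every \(z_j^\pm=1\), so that all outputs vanish. Put \(d_{N-1}=d_N=1/(2r_1)\), and define the other rungs as in Lemma \ref{ladder}. This solves the remaining constraints within the bounds that make \(u\) concave.
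\end{proof}

\subsection{Theorem \ref{complete} Proof}\label{completeproof}

\begin{proof}
Membership in NP follows as in Appendix \ref{hardproof}. For hardness, take a 3-SAT formula in \(m\) variables with no repeated clause. We may assume \(m\) is large. Add \(m\) unused variables, listed first, and form the program of Appendix \ref{hardproof} for these \(2m\) variables. Declare \(z_0\) an output too, and write \(r=r_1\).

Call a linear form \emph{positive} if it is nonzero and its coefficients are polynomials in \(r\) with nonnegative integer coefficients. Write the \(k\)-th output as \(P_k-P_k'\), with both forms positive, after adding to both a new unknown that appears nowhere else. Let \(z\) list all the unknowns. If \(P_k(z)>P'_k(z)\) for all \(k\) at some \(r>0\), the formula is satisfiable. If it is satisfiable, these inequalities have a solution \(z\gg0\) at the \(r\) given by \eqref{digits} (with \(2m\) in place of \(m\)), whatever values the unused variables take.

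\medskip\noindent\textbf{The prizes.} Take a vector of indeterminates \(\beta\), and put \(\xi=\beta+z\). Compute every \(P_k\) and \(P'_k\) by additions and multiplications by \(r\), once from \(\xi\) and once from \(\beta\). Then form
\[V_k=P_k(\xi)+P_k'(\beta)\qquad\text{and}\qquad W_k=P_k(\beta)+P_k'(\xi).\]
Note that \(V_k-W_k=P_k(z)-P_k'(z)\). Call all the expressions in this computation nodes, including the coordinates of \(\xi\) and \(\beta\).

Build a chain of prizes, with a formal label on each utility increment, from the following blocks. Each node \(f\) gets two single increments, labeled \(f\) and \(rf\). Each sum \(f+g\) also gets a pair of adjacent increments, labeled \(rf\) and \(rg\). Between consecutive blocks, insert a gap labeled with its own indeterminate \(G_c\).

Value an action formally at \(u(x_1)+ru(x_2)\). The difference between two actions is \(\Phi=\pm d(I)\pm r\,d(J)\), where \(d(I)\) and \(d(J)\) sum the labels over two possibly empty intervals of the chain. This is a linear form in \((G,\beta,z)\) whose coefficients are integer polynomials in \(r\).

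\begin{claim}
Suppose all the coefficients of \(G\) and \(\beta\) in \(\Phi\) are the zero polynomial. Then \(\Phi=\pm r^j(V_k-W_k)\) for some \(j\) and \(k\), or \(\Phi=0\), or one of \(\pm\Phi\) is a positive form in \(z\).
\end{claim}
\begin{proof}
A gap in \(I\) or \(J\) would have coefficient \(\pm1\), \(\pm r\) or \(\pm1\pm r\). So each nonempty interval lies in a block, and its total label is a node or \(r\) times a node. The \(\beta\)-part and \(z\)-part of a node take one of the forms
\[(f,f),\qquad(f,0),\qquad(P_k+P'_k,\,P_k),\qquad(P_k+P_k',\,P_k'),\]
with \(f\) positive. Unless both intervals are empty, it follows that \(\Phi=\pm(r^i\ell-r^j\ell')\) for nodes \(\ell\) and \(\ell'\), where the two terms have the same \(\beta\)-part.

Every \(z\)-part lies, coefficient by coefficient, between zero and the \(\beta\)-part. So if either node is of the first two kinds, all coefficients of \(\Phi\) have the same weak sign. Otherwise, the new unknowns force the two nodes to have the same \(k\), and force \(i=j\).
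\end{proof}

\noindent\textbf{The ranking.} Fix an assignment of the unused variables. As the other variables vary, \(\omega\cdot x^*\) stays in an interval \([t_0,t_0+4^m/3]\), where \(t_0\) is a multiple of \(4^m\) that identifies the assignment. This gives \(2^m\) disjoint intervals for \(r\). The nonzero coefficients of all the \(\Phi\) have only polynomially many roots in total. By trying the intervals in turn with Sturm's theorem, we find in polynomial time one that contains no root.

Order the indeterminates \((G,\beta)\) arbitrarily. Rank two actions by the sign, on this interval, of the first nonzero coefficient of \((G,\beta)\) in \(\Phi\). If there is none, use the first applicable case of the claim, counting \(V_k-W_k\) and positive forms as greater than zero, and \(\Phi=0\) as indifference. If this relation is not transitive, return instead total indifference on \(\{0,1\}^2\), which has no representation. The monetary values of the prizes are \(1,L,L^2,\dots\), with \(L\) chosen below.

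\medskip\noindent\textbf{Satisfiable implies representable.} Take the \(r\) in our interval that corresponds to a satisfying assignment. It is a multiple of \(16^{-m}\) in \([1,2]\). So every nonzero coefficient of every \(\Phi\) has absolute value in \([1/H,H]\) at \(r\), for an integer \(H\) of polynomial length that can be computed without knowing the assignment.

Let \(C=4H^2\), and give the indeterminates \((G,\beta)\), in order, the values \(C^\nu,C^{\nu-1},\dots,1\). Scale the solution \(z\gg0\) until it is sufficiently small. In each \(\Phi\), the first nonzero term in \((G,\beta)\), if there is one, then outweighs all the others. If there is none, the claim gives the sign. So these increments and the odds \(r\) represent our relation, which is therefore transitive. Every increment lies in \([1,L]\) for \(L=3HC^\nu\). With this \(L\), the utility function is concave, as in Lemma \ref{records}.

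\medskip\noindent\textbf{Representable implies satisfiable.} Suppose that \(\mu\) and a strictly increasing \(u\) represent our relation. The relation is strictly increasing in each coordinate, so \(\mu\in\Delta^\circ\). Let \(r=\mu_2/\mu_1\), and write \([f]\) for the actual utility increment on the first single of node \(f\).

Whenever \(\Phi=0\), the DM is indifferent. Hence every increment labeled \(rf\) equals \(r[f]\), and the pair for \(f+g\) has total \(r[f+g]\). It follows that \([rf]=r[f]\) and \([f+g]=[f]+[g]\) for all computed nodes. Thus \([f]\) is the value of \(f\) at the actual increments \([\xi]\) and \([\beta]\). Comparing the increment labeled \(rV_k\) in state \(1\) with the one labeled \(W_k\) in state \(2\) gives \([V_k]>[W_k]\). So \(z=[\xi]-[\beta]\) satisfies \(P_k(z)>P'_k(z)\) for all \(k\).
\end{proof}

\subsection{Proposition \ref{book} Proof}\label{bookproof}

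\begin{proof}
Suppose \((\mu,u)\) explains the record. For small \(\eta>0\), the function \(u(x)-\eta x\) is strictly increasing and concave on \(X\). There it equals a constant plus a nonnegative combination of the functions \(\min\{x,c\}\). So for some \(\delta>0\), \(u\) is on \(X\) a positive affine transformation of \(\sum_cp_cu_c\), with \(p\) a probability vector. Draw the states independently from \(\mu\). Under any rule, the \(p\)-weighted average of the sums in the definition has nonpositive expectation. Hence no \(\delta\)-book exists.

Now suppose the record is not rationalizable, and fix \(\delta>0\). Let \(g^k_\theta\in\R^X\) have coordinates \(u_c(b^k_\theta)-u_c(a^k_\theta)\). Every mixture \(\sum_cp_cu_c\) lies in \(\U\), so by compactness
\[v=\min_{p,\mu}\max_k\sum_\theta\mu_\theta\,p\cdot g^k_\theta>0.\]
By the minimax theorem, each \(p\) has a \(\lambda(p)\) with \(\sum_k\lambda_k(p)\,p\cdot g^k_\theta\ge v\) for all \(\theta\).

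Let \(Y_t\) be \(tv\mathbf 1\) minus the vector of sums up to date \(t\). At date \(t\), use \(\lambda(p)\) with \(p\) proportional to \(Y_{t-1}^+\), or with any \(p\) if that vector is zero. Then \(Y_{t-1}^+\cdot(Y_t-Y_{t-1})\le0\), so for a constant \(C\),
\[\|Y_t^+\|^2\le\|Y_{t-1}^++Y_t-Y_{t-1}\|^2\le\|Y_{t-1}^+\|^2+C.\]
At date \(T\), every sum is therefore at least \(Tv-\sqrt{CT}\). This is positive for large \(T\).
\end{proof}

\subsection{Theorem \ref{approx} Proof}\label{approxproof}

\begin{proof}
Fix an integer \(m\ge3/\varepsilon\), let \(h=1/m\), and divide \([-1,1]\) into \(2m\) cells of length \(h\). For \(e\in\{0,h,\dots,1\}\), round \(a^k\) up and \(b^k-e\) down to multiples of \(h\), obtaining \(A^k\) and \(B^k\).

Suppose some \(\mu\) and \(u\in\U\) satisfy
\begin{equation}\label{rounded}\tag{A3}
\E_\mu u(A^k)\ge\E_\mu u(B^k)\quad\text{for all }k.
\end{equation}
Scale the increments of \(u\) on the cells so that \(d_1\ge\dots\ge d_{2m}\ge1\). The beliefs satisfying \eqref{rounded} form a polytope. Fix a square subsystem that defines one of its vertices. By Cramer's rule, the requirement that this subsystem define a belief satisfying \eqref{rounded}, together with \(d_1\ge\dots\ge d_{2m}\ge1\), is a polynomial system of polynomial size in the \(2m\) variables \(d\). By (F2), we may assume that \(d_1\le2^\Lambda\), with \(\Lambda\) polynomial in the size of the record.

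Let \(\mathcal V\) consist of the concave functions that are linear on each cell, are extended linearly outside \([-1,1]\), and whose increments are powers of \(1+h/2\) in \([1,2^\Lambda]\). For fixed \(m\) this set has polynomial size. Say that \(e\) \emph{passes} if some \(\tilde u\in\mathcal V\) and \(\mu\in\Delta\) satisfy \(\E_\mu\tilde u(A^k)\ge\E_\mu\tilde u(B^k-h)\) for all \(k\). Checking this takes one linear program for each \(\tilde u\).

If \(e\) passes, the utility \(x\mapsto\tilde u(x+h)\) shows that \(\phi(D)\le e+3h\).

If \(e>\phi(D)\) or \(e=1\), then \eqref{rounded} is solvable. Round the bounded increments of a solution down to powers of \(1+h/2\), obtaining \(\tilde u\in\mathcal V\). We claim that for all grid points \(A,B\in[-1,1]\),
\[\tilde u(A)-\tilde u(B-h)\ge u(A)-u(B).\]
If \(A<B\), this holds because the increments have shrunk. If \(A\ge B\), the right side is a sum of at most \(2m\) increments. Rounding reduces each by at most \(h/2\) times its rounded value. By concavity, the total reduction is at most \(\tilde u(B)-\tilde u(B-h)\), which proves the claim. Taking expectations shows that \(e\) passes.

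The least \(e\) that passes therefore lies in \([\phi(D)-3h,\phi(D)+h]\).
\end{proof}

\end{document}
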